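\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\MI}{\boldsymbol{\Pi}^1_{m+1}\mbox{-}\mathrm{MI}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qd}[1]{\hspace*{\fill}{\bf Q.E.D.#1}\par\medskip}

\begin{document}

\title{\large\sc Monotone induction and strong nestings, level by level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Philip Welch has asked whether a locally countable level $L_\beta$
satisfies $\boldsymbol{\Pi}^1_{m+1}$ monotone induction exactly when $\beta$
supports a strong $\Sigma_{m+1}$-nesting. We prove this for every $m\geq1$,
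provided that $\beta$ is countable and the nesting is required to be cofinal
in $\beta$. We also show why both provisos are needed.
\end{abstract}

\section{Introduction}

In his contribution to the problem list \cite{T}, Welch asks whether an
induction principle inside $L_\beta$ is equivalent to the existence of a
certain ill-founded model outside it. To state the question, fix $m\geq1$ and
let $\beta>\omega$. We write $\prec_k$ for $\Sigma_k$-elementarity, $V=\HC$
for ``every set is countable'', and $o(M)$ for the order type of the standard
ordinals of a model $M$.

\begin{definition}
The theory $\MI$ is $\mathrm{ACA}_0$ together with the following scheme. Let
$\Phi(X)=\{n\mid\varphi(n,X)\}$, where $\varphi$ is $\Pi^1_{m+1}$ and may have
real parameters. If $\Phi$ is monotone, then there is a prewellordering
$\leq_F$ of a set $F\subseteq\omega$ such that\\
(i) $\{b\mid b\leq_F a\}=\Phi(\{b\mid b<_F a\})$ for every $a\in F$, and\\
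(ii) $\Phi(F)\subseteq F$.\\
We write $L_\beta\models\MI$ if the reals of $L_\beta$ form a model of this
theory.
\end{definition}

\begin{definition}
A {\em strong $\Sigma_{m+1}$-nesting} on $\beta$ consists of a model $M$ of
$\KP$ end-extending $L_\beta$, and ordinals $\zeta_i,s_i$ of $M$ for
$i<\omega$, such that\\
(i) $\zeta_i<\zeta_{i+1}<\beta$ and $s_{i+1}<^M s_i$,\\
(ii) $L_{\zeta_i}\prec_{m+1}L^M_{s_i}$, and\\
(iii) $L^M_{s_{i+1}}\prec_{m-1}L^M_{s_i}$.\\
If there is one, $\beta$ {\em supports} it. We call the nesting {\em cofinal}
if $\sup_i\zeta_i=\beta$.
\end{definition}

The question is whether, when $L_\beta\models V=\HC$, we have
$L_\beta\models\MI$ if and only if $\beta$ supports a strong
$\Sigma_{m+1}$-nesting.

Nestings come from the study of determinacy. Welch introduced them for $m=1$
in order to locate the strategies for $\Sigma^0_3$ games in $L$ (see
\cite{W1,W2}). Hachtman \cite{Ha} showed that the least ordinal supporting a
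$\Sigma_2$-nesting is the least whose level satisfies $\Pi^1_2$ monotone
induction. The higher nestings arise in work of Aguilera and Welch \cite{AW}
on finite differences of $\Sigma^0_3$ sets, which refines the bounds of
Montalb\'an and Shore \cite{MS}. For determinacy it is the least ordinals with
these properties that matter, and we claim nothing new about those. The
question concerns every level. Its main difficulty is to produce a nesting on
a prescribed $\beta$, which need not be the least ordinal with any
first-order property.

Our main theorem gives the equivalence for all $m$.

\begin{theorem}\label{main}
Let $\beta$ be countable and $L_\beta\models V=\HC$. Then
$L_\beta\models\MI$ if and only if $\beta$ supports a cofinal strong
$\Sigma_{m+1}$-nesting. The model $M$ of the nesting can be taken with
$o(M)=\beta$.
\end{theorem}

In particular, for such $\beta$ the existence of a cofinal nesting depends
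only on the first-order theory of $L_\beta$.

The method resembles the nondeterministic clock of Hamkins and Welch
\cite{HW}. To reach the first level with a proper $\Sigma_2$-elementary
substructure, they guess an $\omega$-model of $\KP$, test it by searching for
a descending sequence, and analyse where the standard ordinals of a false
guess can end. We use a similar test for the opposite purpose. In a model whose
standard ordinals end at $\beta$ there is a natural descending search, guided
by the theory of $L_\beta$, that can get stuck only at a
$\Sigma_{m+1}$-elementary extension of a true level. So a false guess on
which all such searches fail must contain a nesting. Monotone induction
supplies the guess.

By a {\em presentation} of a countable structure we mean its elementary
diagram, regarded as a real, with respect to constants $c_0,c_1,\ldots$ that
name all of its elements.

\begin{theorem}\label{guess}
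Let $\beta$ be countable, and let $L_\beta$ satisfy $V=\HC$ and $\MI$. Then
there are an $\omega$-model $N$ of $\KP$ with $o(N)=\beta$, a nonstandard
ordinal $t$ of $N$, and presentations $x$ of $L_\beta$ and $y$ of $N$, such
that\\
(i) $L_\beta\prec_{m-1}L^N_t$,\\
(ii) $y\leq_T x$, and\\
(iii) no $x$-recursive sequence of constants names an infinite
$\in$-descending sequence in $N$.
\end{theorem}

The proof uses a game in which a player writes down a model, an idea of
H.~Friedman \cite{Fr}. Its combinatorial step is Davis's lemma for
$\Sigma^0_3$ games \cite{D}, which Hachtman \cite{Ha} derived from monotone
induction. We apply that argument to a proper class of requirements, of which
the opponent may use only set many at a time. This forces the model to contain
all of $L_\beta$. It also lets one argument serve for every $m$, with no use
of the difference hierarchy.

Countability and cofinality are not mentioned in \cite{T}. The last theorem
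accounts for them.

\begin{theorem}\label{provisos}
(i) If $L_\beta\models V=\HC$ and $\beta$ supports a strong
$\Sigma_{m+1}$-nesting, then $\beta$ is countable.\\
(ii) If a strong $\Sigma_{m+1}$-nesting on $\beta$ has
$\eta=\sup_i\zeta_i<\beta$, then $L_\eta\prec_1L_\beta$, and $L_\eta$
satisfies $\KP$ and $\Sigma_{m+1}$-Separation.\\
(iii) There is a countable $\beta$ with $L_\beta\models V=\HC$ that supports a
strong $\Sigma_{m+1}$-nesting with $o(M)=\beta$, although the reals of
$L_\beta$ do not satisfy even $\Pi^1_1$ comprehension.
\end{theorem}

The only possible uncountable $\beta$ with $L_\beta\models V=\HC$ is
$\omega_1^L$. That level satisfies $\MI$, so by (i) it has to be excluded when
it is uncountable. By (ii), all nestings are cofinal up to and including the
height of the least transitive model of $\KP+\Sigma_{m+1}$-Separation, and in
this range the equivalence holds exactly as worded in \cite{T}. By (iii), that
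wording fails higher up.

\section{Preliminaries}

Our reference for admissible sets is \cite{Bar}, and $\KP$ includes Infinity.
We identify the well-founded part of an $\omega$-model $M$ of $\KP$ with a
transitive set, so that $L^M_\gamma=L_\gamma$ for $\gamma<o(M)$. There is no
least nonstandard ordinal of $M$. Being an $\omega$-model, $M$ is correct
about satisfaction in the structures that belong to it.

\begin{definition}
A {\em level} is a structure $S=L^M_s$, where $M$ is an $\omega$-model of
$\KP$, possibly well-founded, in which $s$ is a limit of admissible ordinals.
For $k\geq0$, an ordinal $\gamma\in S$ is {\em $k$-stable} in $S$ if it is, in
$M$, admissible or a limit of admissibles, and $L^M_\gamma\prec_kS$. For
$k\geq1$, the level $S$ is {\em $k$-good} if $S\models V=\HC$ and its
$(k-1)$-stable ordinals are cofinal in $s$.
\end{definition}

Uniformly over all levels, the map $\gamma\mapsto L_\gamma$, the order $<_L$
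and satisfaction in sets are $\Delta_1$. For $k\geq1$, $\Sigma_k$ satisfaction
is uniformly $\Sigma_k$, and the $\Sigma_k$ formulae are closed under
conjunction, disjunction and existential quantification. Thus ``$\gamma$ is
$k$-stable'' is $\Pi_k$ for $k\geq1$ and $\Delta_1$ for $k=0$, and being
$k$-good is a $\Pi_{k+1}$ property of a level. The union of a chain of
$\Sigma_k$-elementary substructures of $S$ is again one, so the $k$-stable
ordinals form, in $M$, a closed subset of $s$.

\begin{lemma}\label{sandwich}
Let $A\subseteq B$ be transitive substructures of $C$. If $A\prec_{k+1}C$ and
$B\prec_kC$, then $A\prec_{k+1}B$.
\end{lemma}

\pf We have $A\prec_kB\prec_kC$. So a $\Sigma_{k+1}$ statement about elements
of $A$ passes from $A$ to $B$ and from $B$ to $C$. By hypothesis it passes
from $C$ back to $A$. \qd{}

\begin{fact}\label{analysis} (See \cite{Si}, Chapters VII and VIII.)\\
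(i) Let $L_\beta$ be a level satisfying $V=\HC$. Then $\Pi^1_1$ relations are
absolute to $L_\beta$ and are $\Delta_1$ over it. For $k\geq1$, and allowing
parameters, a relation on its reals is $\Sigma^1_{k+1}$ over those reals if
and only if it is $\Sigma_k$ over $L_\beta$.\\
(ii) An $\omega$-model of $\Pi^1_1$ comprehension that contains a real $c$
contains a real not hyperarithmetic in $c$.
\end{fact}

We need Skolem hulls whose definitions are single-valued in two different
levels at once. Arguments of this kind are familiar from fine structure
(compare \cite{SF}), but we include a proof because the uniformity matters.

\begin{lemma}\label{hull}
Let $k\geq1$. There are a $\Sigma_k$ formula and a $\Sigma_{k+1}$ formula,
without parameters, which in every $k$-good level $S$ define partial functions
$h$ and $h^*$ on $\omega\times S$ with the following properties.\\
(i) The set $K(a)=\{h(n,a)\mid n<\omega\}$ contains $a$, and is either $S$ or
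$L^S_\gamma$ for a $k$-stable $\gamma$.\\
(ii) The set $K^*(a)=\{h^*(n,a)\mid n<\omega\}$ contains $a$, and is either
$S$ or $L^S_\gamma$ for a $(k+1)$-stable $\gamma$.
\end{lemma}

\pf Let $S=L^M_s$.

(i) List the $\Sigma_k$ formulae as $\varphi_n(v,w)$. Take the least
$(k-1)$-stable $\delta$ such that $a\in L_\delta$ and
$L_\delta\models\exists v\,\varphi_n(v,a)$, and let $h(n,a)$ be the
$<_L$-least $v$ with $L_\delta\models\varphi_n(v,a)$. Such a $\delta$ exists
exactly when $S\models\exists v\,\varphi_n(v,a)$, and then $h(n,a)$ is a
witness in $S$. If $\delta$ is $(k-1)$-stable, the smaller $(k-1)$-stable
ordinals can be read off from $L_\delta$. Hence the graph of $h$ is
$\Sigma_k$.

By replacing parameters from $K(a)$ with their definitions from $a$, we see
that $K(a)$ contains a solution to every $\Sigma_k$ formula with such
parameters that has a solution in $S$. In particular it contains $a$. If it
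contains a nonempty set $b$, it contains a map from $\omega$ onto $b$ and all
the values of that map. So $K(a)$ is transitive, and $K(a)\prec_kS$ by the
Tarski--Vaught test. As $K(a)\in M$, it is $L^M_\gamma$ for some
$\gamma\leq s$.

(ii) List the $\Pi_k$ formulae as $\psi_i(u,w)$. Let $E_i(a)$ be the set of
$k$-stable $\gamma$ such that $a\in L_\gamma$ and
$L_\gamma\models\neg\exists u\,\psi_i(u,a)$. Put $h^*(\la i,j,l\ra,a)=v$ if
there are $\gamma\in E_i(a)\cup\{0\}$ and $u$ such that
$$u=h(j,\la\gamma,a\ra),\qquad \psi_i(u,a),\qquad v=h(l,\la\gamma,a\ra).$$
This is a $\Sigma_{k+1}$ condition. Suppose the first two clauses hold for
$\gamma$. Then every $k$-stable $\gamma'>\gamma$ with $a\in L_{\gamma'}$ has
$u\in L_{\gamma'}$, and so is not in $E_i(a)$. Thus $\gamma$ is the largest
member of $E_i(a)\cup\{0\}$, and $h^*$ is single-valued. The set $K^*(a)$ is a
union of sets $K(\la\gamma,a\ra)$, and so is transitive.

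Now suppose $S\models\exists u\,\psi_i(u,a)$. Then $E_i(a)$ is closed and
bounded in $s$, so $E_i(a)\cup\{0\}$ has a largest member $\gamma$. By (i),
$K(\la\gamma,a\ra)$ is either $S$ or $L_{\gamma'}$ for a $k$-stable
$\gamma'>\gamma$. In both cases it contains a solution of $\psi_i(u,a)$, and
hence so does $K^*(a)$.

Finally, take a $\Sigma_{k+1}$ formula $\chi(v)$ with parameters in $K^*(a)$
that has a solution in $S$. Replace the parameters with their definitions and
contract quantifiers. This puts $\exists v\,\chi(v)$ in the form
$\exists u\,\psi_i(u,a)$, where $u$ is a tuple whose first entry solves
$\chi$. So $K^*(a)$ contains a solution of $\chi$, and we finish as in (i).
\qd{}

\begin{lemma}\label{stables}
If $L_\beta$ satisfies $V=\HC$ and $\MI$, then it is a level whose $m$-stable
ordinals are cofinal in $\beta$.
\end{lemma}

\pf Constant operators give $\Pi^1_{m+1}$ comprehension. For $\gamma<\beta$,
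let $c\in L_\beta$ code a prewellordering of length $\gamma$. The reals of
$L_{\omega_1^c}$ are hyperarithmetic in $c$, so $\gamma<\omega_1^c<\beta$ by
Fact \ref{analysis}(ii). Thus $L_\beta$ is a $1$-good level.

Suppose it is $k$-good, where $k\leq m$, and let $a\in L_\beta$. The set of
$n$ such that $h(n,a)$ is defined and contains $n$ is $\Sigma_k$. By Fact
\ref{analysis}(i) its complement in $\omega$ belongs to $L_\beta$, and by
diagonalisation that complement is not in $K(a)$. So $K(a)=L_\gamma$ for a
$k$-stable $\gamma<\beta$. Hence $L_\beta$ is $(k+1)$-good. \qd{}

Given a nesting, we write $Z_i=L_{\zeta_i}$ and $S_i=L^M_{s_i}$.

\begin{lemma}\label{nest}
Consider a strong $\Sigma_{m+1}$-nesting on $\beta$, and let
$\eta=\sup_i\zeta_i$. Then $Z_i\prec_1L_\beta$ and $Z_i\prec_mL_\eta$ for all
$i$. The structures $Z_i$, $S_i$ and $L_\eta$ are levels.
\end{lemma}

\pf Each $s_i$ is nonstandard, so $L_\beta\subseteq S_i$. Lemma
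\ref{sandwich} gives $Z_i\prec_1L_\beta$, and also $Z_i\prec_mS_j$ for
$j\geq i$. Since $Z_j\prec_mS_j$, we get $Z_i\prec_mZ_j$, and so
$Z_i\prec_mL_\eta$.

It follows that $\zeta_i$ is admissible, and $\eta$ is a limit of admissibles.
As $Z_i\prec_1L_\eta$, every element of $Z_i$ belongs to an admissible
$L_\gamma\in Z_i$. This is a $\Pi_2$ sentence, so it holds in $S_i$ too.
\qd{}

The following theorem will keep $\beta$ itself out of the model that we build.

\begin{fact}\label{steel} (Steel \cite{St}) Let $P$ be an arithmetical
relation on reals. There is no sequence $\la x_n\mid n<\omega\ra$ such that,
for all $n$, $x_{n+1}'\leq_Tx_n$ and $x_{n+1}$ is the unique $w$ with
$P(x_n,w)$.
\end{fact}

\begin{lemma}\label{present}
A countable level $L_\beta$ satisfying $V=\HC$ has a presentation $x$ such
that no presentation $w$ of $L_\beta$ has $w'\leq_Tx$.
\end{lemma}

\pf First, an $\omega$-model $Q$ with the same theory and the same reals as
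$L_\beta$ is isomorphic to $L_\beta$. Indeed, every ordinal of $Q$ is coded by
a real with no descending sequence in $Q$. It then has none in $L_\beta$, and
so none at all. Thus $Q\cong L_{\beta'}$ for a level $L_{\beta'}$ satisfying
$V=\HC$. Both $\beta$ and $\beta'$ are the supremum of the ordinals coded by
the common reals, so they are equal.

Hence, for presentations $x$ of $L_\beta$, the relation ``$w$ is a
presentation of $L_\beta$ and $w'\leq_Tx$'' is expressed by a single
arithmetical formula in $x$ and $w$. Let $P(x,w)$ say that $w=\{e\}^x$ for the
least $e$ such that $\{e\}^x$ is total and satisfies this formula. If the
lemma failed, we could iterate $P$ from any presentation and contradict Fact
\ref{steel}. \qd{}

\section{Nesting the levels}

{\bf Proof of Theorem \ref{main}.} We first build a nesting, using Theorem
\ref{guess}, which is proved afterwards. Suppose $L_\beta\models\MI$, and take
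$N,t,x,y$ as in that theorem. In $N$ let
$$C=\{s<t\mid s\mbox{ is a limit of admissibles and }L_s\prec_{m-1}L_t\}.$$
This set is closed below $t$. It contains the $m$-stable ordinals of
$L_\beta$, which are cofinal in $\beta$ by Lemma \ref{stables}. For a
nonstandard $\delta<t$, put $\delta^-=\sup(C\cap\delta)$. Then $\delta^-\in C$
and $\delta^-\leq\delta$. Also $\delta^-$ is nonstandard, because it exceeds
every ordinal below $\beta=o(N)$. In particular, $C$ has nonstandard members
below any given nonstandard ordinal.

\medskip\noindent
(1) {\em For each real $p\in L_\beta$ and each nonstandard $r$, there is a
nonstandard $s\in C$ below $r$ such that every $\Sigma_{m+1}$ formula true of
$p$ in $L^N_s$ is true of $p$ in $L_\beta$.}

\medskip
\pf Suppose not, and start from any nonstandard $s\in C$ below $r$. Using $x$
and $y$, search for a $\Pi_m$ formula $\psi$ and a name for some $u\in L^N_s$
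such that
$$L^N_s\models\psi(u,p)\qquad\mbox{and}\qquad
L_\beta\models\neg\exists v\,\psi(v,p).$$
By supposition the search succeeds. As $L_\beta\prec_{m-1}L^N_s$, a $\Pi_m$
statement about elements of $L_\beta$ passes down from $L^N_s$ to $L_\beta$.
So $u\notin L_\beta$. The least $\delta$ with $u\in L^N_\delta$ is therefore
nonstandard, and $\delta<s$.

From $y$ we can find a name for $\delta^-$. This is a nonstandard member of
$C$ below $s$, and we repeat the procedure with it. The result is an infinite
descending sequence recursive in $x\oplus y\equiv_Tx$, contrary to Theorem
\ref{guess}(iii). \qd{(1)}

\noindent
(2) {\em For $p$ and $s$ as in (1), there is $\zeta<\beta$ with
$p\in L_\zeta\prec_{m+1}L^N_s$.}

\medskip
\pf The level $S=L^N_s$ satisfies all the $\Pi_{m+1}$ sentences true in
$L_\beta$, so it is $m$-good. Apply Lemma \ref{hull}(ii), with $k=m$, in both
$S$ and $L_\beta$. Let $H$ be $K^*(p)$ as computed in $S$. For each $b\in H$
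choose $n_b$ such that $b=h^*(n_b,p)$ in $S$.

The statements ``$h^*(n_b,p)$ is defined'' and
``$h^*(n_b,p)\in h^*(n_d,p)$'' are $\Sigma_{m+1}$ in $p$. By (1), sending $b$
to the value of $h^*(n_b,p)$ in $L_\beta$ gives a total map on $H$ that
preserves membership. Hence $H$ is well-founded, and in particular $H\neq S$.
So $H=L^N_\zeta$ for a standard $\zeta$ that is $(m+1)$-stable in $S$.
Finally, $\zeta<o(N)=\beta$. \qd{(2)}

Fix ordinals $\gamma_i$ cofinal in $\beta$. At step $i$, take a real
$p\in L_\beta$ coding an ordinal above $\gamma_i$ and above all the earlier
$\zeta_j$. Apply (1) and (2), with $r=t$ if $i=0$ and $r=s_{i-1}$ otherwise,
to obtain $s_i$ and $\zeta_i$. As $\zeta_i$ is admissible, it exceeds the
ordinal coded by $p$. All the $s_i$ are in $C$, so
$L^N_{s_{i+1}}\prec_{m-1}L^N_{s_i}$. This is a cofinal strong
$\Sigma_{m+1}$-nesting, and its model has $o(N)=\beta$.

\medskip
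The converse is the easier direction; for $m=1$ compare \cite{Ha}. Take a
cofinal nesting on $\beta$. By Lemma \ref{nest}, $L_\beta$ is a level and
$Z_i\prec_mL_\beta$ for all $i$. Let $\Phi$ be a $\boldsymbol{\Pi}^1_{m+1}$
operator that is monotone on the reals of $L_\beta$. By Fact \ref{analysis}
there are a $\Pi_m$ formula $\varphi$ and a parameter $p$ such that
$$\Phi(X)=\{n\mid L_\beta\models\varphi(n,X,p)\}.$$
After discarding finitely many terms of the nesting we have $p\in Z_0$. Write
$\Phi^Q$ for the operator that $\varphi$ defines in another structure $Q$.

An {\em iteration} is a function $f\in L_\beta$, with domain an ordinal, such
that $f(\xi)=\Phi(\bigcup_{\nu<\xi}f(\nu))$ for all $\xi\in\dom(f)$. Any two
iterations agree on their common domain. If $\gamma$ is $m$-stable in
$L_\beta$ and $p\in L_\gamma$, then $L_\gamma$ is correct about which of its
elements are iterations. Their union $f_\gamma$ is an iteration. Both
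$f_\gamma$ and the union $I_\gamma$ of its values are definable over
$L_\gamma$ from $p$, uniformly in $\gamma$. Put $I=I_{\zeta_1}$.

\medskip\noindent
(3) $\Phi^{S_1}(I)\subseteq I$.

\medskip
\pf Let $n\in\Phi^{S_1}(I)$. The statement ``there is an $m$-stable $\gamma$
with $p\in L_\gamma$ and $\varphi(n,I_\gamma,p)$'' is $\Sigma_{m+1}$, where
$I_\gamma$ is given by its definition over $L_\gamma$. It holds in $S_1$ with
witness $\zeta_1$, so it holds in $Z_1$. As $Z_1\prec_mL_\beta$, we obtain
$\gamma<\zeta_1$, $m$-stable in $L_\beta$, with $n\in\Phi(I_\gamma)$.

In the same way, the statement that there is an $m$-stable $\gamma'>\gamma$
passes from $S_1$ to $Z_1$. The set $\Phi(I_\gamma)$ is definable over such an
$L_{\gamma'}$, so it is in $Z_1$. Extending $f_\gamma$ by this value gives an
iteration in $Z_1$. Hence $n\in I$. \qd{(3)}

\noindent
(4) $\Phi(I)\subseteq I$.

\medskip
\pf Let $n\notin I$. Consider the $\Sigma_m$ statement that there are an
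$(m-1)$-stable $\delta$ and a real $X$ with
$$p,X\in L_\delta,\qquad n\notin X,\qquad \Phi^{L_\delta}(X)\subseteq X.$$
By (3) it holds in $S_0$, with witnesses $s_1$ and $I$. So it holds in $Z_0$,
and then in $L_\beta$. For witnesses $\delta,X$ in $L_\beta$ we have
$\Phi(X)\subseteq\Phi^{L_\delta}(X)\subseteq X$, because $\varphi$ is $\Pi_m$.
By monotonicity and induction, every value of $f_{\zeta_1}$ is a subset of
$X$. Thus $I\subseteq X$ and $\Phi(I)\subseteq\Phi(X)\subseteq X$, so
$n\notin\Phi(I)$. \qd{(4)}

By monotonicity the values of $f_{\zeta_1}$ increase. Order the members of $I$
by the stage at which they first appear. This prewellordering belongs to
$L_\beta$, and by (4) it is the one required for $\Phi$.
\qd{(Theorem \ref{main})}

\noindent
{\bf Proof of Theorem \ref{guess}.} By Lemma \ref{stables}, $L_\beta$ is a
level with cofinally many $m$-stable ordinals. In this proof stability always
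refers to $L_\beta$. Let $\Theta$ be the theory
$$\KP+V=L+V=\HC+\mbox{``$c_0$ is a limit of admissible ordinals''}.$$
Two players alternately choose the bits of $z=x\oplus y\in2^\omega$. Player I
chooses $x$ and player II chooses $y$. We read $y$ as a set of sentences in
the language of set theory with constants $c_0,c_1,\ldots$. There are three
kinds of {\em requirement} on $z$.

\begin{description}
\item[(A)] The set $y$ is a complete consistent extension of $\Theta$. For
each existential sentence: if it is in $y$, then so is an instance of it by a
constant. For each $j$: if ``$c_j\in\omega$'' is in $y$, then so is
``$c_j=n$'' for some numeral $n$.

\item[(B)] For each real $p\in L_\beta$ and each $\Sigma_m$ formula $\varphi$
with $L_\beta\models\varphi(p)$: there is $j$ such that $p$ is the set of $n$
with ``$n\in c_j$'' in $y$, and $y$ contains ``$c_j\subseteq\omega$,
$c_j\in L_{c_0}$ and $L_{c_0}\models\varphi(c_j)$''.

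\item[(C)] For each $e$: $\{e\}^z$ is not a total function $g$ such that $y$
contains ``$c_{g(n+1)}\in c_{g(n)}$'' for all $n$.
\end{description}

Each instance counts as a separate requirement. Each is a $\Sigma^0_2$
condition on $z$, with parameter $p$ in case (B).

For an $(m-1)$-stable $\delta$, the {\em $\delta$-requirements} are all those
of kinds (A) and (C), together with those of kind (B) for which
$p\in L_\delta$ and $L_\delta\models\varphi(p)$. These sets of requirements
increase with $\delta$, and every requirement belongs to one of them.

Let $q$ be a finite binary string and $\sigma$ a strategy for I. We say that
$z$ {\em follows $\sigma$ from $q$} if $z$ extends $q$ and all of I's
subsequent moves are given by $\sigma$. A tree $T\subseteq2^{<\omega}$ in
$L_\beta$ is {\em small at $q$} if there are a strategy $\sigma\in L_\beta$
and an $(m-1)$-stable $\delta$ such that every path of $T$ that follows
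$\sigma$ from $q$ fails some $\delta$-requirement. Otherwise $T$ is {\em large
at $q$}.

The assertion about paths is $\Pi^1_1$ in $T$, $\sigma$ and a real listing the
$\delta$-requirements. Such a real exists in $L_\beta$, since $V=\HC$ holds
there. By Fact \ref{analysis}, smallness is $\Sigma_m$ over $L_\beta$, and
largeness is $\Pi_m$. If $T$ is large at $q$, then $q\in T$, and every tree in
$L_\beta$ containing $T$ is large at $q$.

\medskip\noindent
(1) {\em The tree $2^{<\omega}$ is large at the empty string.}

\medskip
\pf Given $\sigma$ and $\delta$, take $m$-stable ordinals $\gamma,\gamma'$
with $\delta<\gamma<\gamma'$. Let II play a presentation of $L_{\gamma'}$ in
which $c_0$ names $\gamma$. This is a well-founded model of $\Theta$, and
$\Sigma_m$ statements pass from $L_\delta$ to $L_\gamma$. So every
$\delta$-requirement is met, whatever I plays. \qd{(1)}

\noindent
(2) {\em Let $T$ be large at $q$. If I is to move, then $T$ is large at both
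one-bit extensions of $q$. If II is to move, it is large at one of them at
least.}

\medskip
\pf In the first case, a strategy witnessing smallness at an extension can be
prefixed with the move to that extension. In the second, witnesses for the two
extensions can be combined, using the larger of the two ordinals. \qd{(2)}

\noindent
(3) {\em Let $T$ be large at $q$ and let $R$ be a requirement. Then there is a
tree $T'\subseteq T$ in $L_\beta$, large at $q$, all of whose paths through
$q$ meet $R$.}

\medskip
\pf Choose in $L_\beta$ a sequence of sets $U_n\subseteq2^{<\omega}$, each
closed under extension, such that $z$ fails $R$ exactly when it has an initial
segment in every $U_n$. For a string $r$ and a finite or infinite string $w$,
let $\nxt_n(r,w)$ be the shortest $r'\in U_n$ with
$r\subsetneq r'\subseteq w$, if there is one. For
$Y\subseteq2^{<\omega}\times\omega$ in $L_\beta$, define the trees
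$$T(Y,r,n)=\{w\in T\mid\nxt_n(r,w)\mbox{ is undefined or is in }\dom(Y)\},$$
and put
$$\Phi(Y)=\{(r,n)\mid T(Y,r,n)\mbox{ is large at }r\}.$$
This operator is monotone and $\Pi_m$ over $L_\beta$. So $\MI$ gives a set $F$
and a prewellordering $\leq_F$ for it, both in $L_\beta$. By Fact
\ref{analysis}, $\leq_F$ is really well-founded. Let $G=\dom(F)$.

We first show that $q\in G$. Suppose not. For every $r\notin G$ and every $n$,
the tree $T(F,r,n)$ is small at $r$, because $\Phi(F)\subseteq F$. Take an
$m$-stable $\gamma$ such that $T$, $F$ and $\la U_n\mid n<\omega\ra$ are in
$L_\gamma$, and $R$ is a $\gamma$-requirement. All these instances of
smallness have witnesses in $L_\gamma$. Choosing the $<_L$-least ones, we
obtain a family of strategies $\sigma_{r,n}$ which is itself in $L_\beta$. The
ordinal $\gamma$ serves for all of them.

Player I now plays as follows, starting at $q_0=q$. On reaching $q_n\notin G$,
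he follows $\sigma_{q_n,n}$ and watches for the first later position in $U_n$.
If that position appears and is outside $G$, he calls it $q_{n+1}$ and changes
strategy accordingly. Otherwise he follows $\sigma_{q_n,n}$ for ever. This
strategy belongs to $L_\beta$.

Let $z$ be a path of $T$ that follows it from $q$. If all the $q_n$ are
defined, then $z$ fails $R$. If $q_n$ is the last one, then $z$ is a path of
$T(F,q_n,n)$ that follows $\sigma_{q_n,n}$ from $q_n$. In both cases $z$ fails
a $\gamma$-requirement. So $T$ is small at $q$, a contradiction.

It now suffices to find, for every $r\in G$, a tree $T_r\subseteq T$ that is
large at $r$ and whose paths through $r$ meet $R$. Let $\rho(r)$ be the least
$\leq_F$-rank of a pair $(r,n)\in F$, and let $n(r)$ be the least $n$
attaining it. Let $Y_r$ be the set of pairs of rank below $\rho(r)$. Then
$T(Y_r,r,n(r))$ is large at $r$, and
$$\dom(Y_r)=\{r'\in G\mid\rho(r')<\rho(r)\}.$$
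Given $w$, put $r_0=r$ and $r_{k+1}=\nxt_{n(r_k)}(r_k,w)$, continuing as long
as $r_k\in G$ and the next term exists. Let $T_r$ consist of those $w\in T$
for which every $r_{k+1}$ so obtained is in $G$ and has
$\rho(r_{k+1})<\rho(r_k)$. This is a tree in $L_\beta$.

Along a path $z$ of $T_r$ through $r$ the ranks decrease, so there is a last
term $r_k$, and it is in $G$. Then $z$ has no initial segment in
$U_{n(r_k)}$, and so meets $R$.

We prove that $T_r$ is large at $r$ by induction on $\rho(r)$. Suppose that
$\sigma$ and $\delta$ witness its smallness. Some path $z$ of $T(Y_r,r,n(r))$
follows $\sigma$ from $r$ and meets all the $\delta$-requirements. This $z$ is
not a path of $T_r$, so $r_1=\nxt_{n(r)}(r,z)$ exists. By the choice of $z$ we
have $r_1\in G$ and $\rho(r_1)<\rho(r)$. Every path of $T_{r_1}$ that follows
$\sigma$ from $r_1$ is a path of $T_r$ that follows $\sigma$ from $r$. Hence
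$\sigma$ and $\delta$ witness that $T_{r_1}$ is small at $r_1$, contrary to
the induction hypothesis. \qd{(3)}

Now let $x$ be a presentation of $L_\beta$ as in Lemma \ref{present}.
Recursively in $x$, list all the requirements as $R_0,R_1,\ldots$. Begin with
$T^0=2^{<\omega}$ and the empty string $q^0$. Suppose that $T^k$ is large at
$q^k$, a string of length $2k$. By (3), choose $T^{k+1}\subseteq T^k$, large
at $q^k$, whose paths through $q^k$ meet $R_k$. By (2), choose a bit $y(k)$
such that $T^{k+1}$ is large at the extension $q^{k+1}$ of $q^k$ by $x(k)$ and
$y(k)$.

The conditions on these choices are first-order over $L_\beta$. So $x$ can
find a name for $T^{k+1}$ and can find $y(k)$, and we obtain $y\leq_Tx$. For
$j\geq k$ we have $q^j\in T^j\subseteq T^k$. Thus $z=x\oplus y$ is a path of
every $T^k$, and meets every requirement.

By (A), $y$ presents an $\omega$-model $N$ of $\Theta$. Let $t$ be the ordinal
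named by $c_0$. Every element of $L_\beta$ has a real code in $L_\beta$, and
``$p$ codes $a$'' is $\Sigma_1$. So (B) shows that $L_\beta\subseteq L^N_t$,
and that all $\Sigma_m$ statements with parameters pass from $L_\beta$ to
$L^N_t$. This gives $\beta\leq o(N)$ and $L_\beta\prec_{m-1}L^N_t$. By (C),
there is no $x$-recursive descending sequence in $N$.

Suppose that $\beta<o(N)$. Then $L_\beta\in N$. As $N$ satisfies $\KP$ and
$V=\HC$, it contains a presentation $w$ of $L_\beta$ and the jump $w'$. Every
real of $N$ is recursive in $y$, so $w'\leq_Tx$, contrary to the choice of
$x$. Therefore $o(N)=\beta$. The ordinal $t$ lies above every ordinal less
than $\beta$, and so is nonstandard. \qd{(Theorem \ref{guess})}

\noindent
{\bf Proof of Theorem \ref{provisos}.} (i) By Lemma \ref{nest} we have
$Z_0\prec_1L_\beta$, so $Z_0\models V=\HC$. This sentence is $\Pi_2$ and so
holds in $S_0$. Thus the $\omega$-model $M$ contains a map from $\omega$ onto
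$S_1$, and $L_\beta\subseteq S_1$.

\medskip
(ii) Lemma \ref{nest} gives $L_\eta\prec_1L_\beta$, so $\eta$ is admissible.
Since $\eta<\beta$, the following function $g$ is an element of $M$. For
$\gamma$ that is $m$-stable in $L_\eta$, let $g(\gamma)$ be the least $r$ such
that
$$\eta\leq r\leq s_0,\qquad L^M_r\prec_{m-1}S_0,\qquad
L_\gamma\not\prec_mL^M_r,$$
and let $g(\gamma)=s_0+1$ if there is none. If $\gamma<\gamma'$ are in its
domain, then $L_\gamma\prec_mL_{\gamma'}$, so $g(\gamma')\leq g(\gamma)$. The
range of $g$ has a least element in $M$. Hence $g(\zeta_j)$ is constant for
all $j$ from some $j_0$ on.

If $\eta\leq r\leq s_j$ and $L^M_r\prec_{m-1}S_0$, then
$L^M_r\prec_{m-1}S_j$, and Lemma \ref{sandwich} gives $Z_j\prec_mL^M_r$. Thus
$g(\zeta_j)>s_j$. For $k\geq j\geq j_0$ it follows that $g(\zeta_k)>s_j$, and
so $Z_k\prec_mS_j$. Taking the union over $k$ gives $L_\eta\prec_mS_j$. By
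Lemma \ref{sandwich} again, $Z_j\prec_{m+1}L_\eta$ for all $j\geq j_0$.

Any instance of $\Sigma_{m+1}$-Separation in $L_\eta$ has its parameters in
one of these $Z_j$. The required set is definable over $Z_j$, and so belongs
to $L_\eta$.

\medskip
(iii) There are arbitrarily large $\gamma<\omega_1^L$ such that $L_{\gamma+1}$
contains a real $c$ coding a wellordering of type $\gamma$ \cite{BP}. Choose
one above infinitely many $\zeta$ with $L_\zeta\prec L_{\omega_1^L}$, and put
$\beta=\omega_1^c$. Then $L_\beta=L_{\omega_1^c}[c]$ satisfies $V=\HC$, and
its reals are those hyperarithmetic in $c$. By Fact \ref{analysis}(ii) they
fail $\Pi^1_1$ comprehension.

Consider the $\omega$-models of $\KP+V=L$ that contain $c$ and satisfy the
following: $\omega_1$ exists, the set
$D=\{s<\omega_1\mid L_s\prec L_{\omega_1}\}$ has order type $\omega_1$, and
$c$ codes an ordinal above infinitely many members of $D$. Their presentations
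form a set that is arithmetical in $c$. It is nonempty, as a countable
elementary submodel of $L_{\omega_2^L}$ containing $c$ shows. By the Gandy
basis theorem (see \cite{Sa}), one such model $M$ has a presentation $y$ with
$\omega_1^{y\oplus c}=\omega_1^c$.

Each standard ordinal of $M$ is recursive in $y$, so $o(M)\leq\beta$. By the
Truncation Lemma \cite{Bar}, the well-founded part of $M$ is admissible. It
contains $c$, so $o(M)=\beta$.

All ordinals below $\beta$ are countable in $M$, so $\omega_1^M$ is
nonstandard. Hence $D^M$ contains an infinite descending sequence
$s_0,s_1,\ldots$. Let $\zeta_0,\zeta_1,\ldots$ be the first $\omega$ members
of $D^M$, all of which are below $\gamma$. The structures $L_{\zeta_i}$ and
$L^M_{s_i}$ are all elementary in $L^M_{\omega_1^M}$, so they form a strong
$\Sigma_{m+1}$-nesting on $\beta$. \qd{(Theorem \ref{provisos})}

One could weaken $\MI$ by asking only that each monotone operator have a least
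fixed point, with no record of its stages. The proof of (3) in Theorem
\ref{guess} uses the stages to define the trees $T_r$. We have not determined
whether the weaker principle also yields a nesting.

\begin{thebibliography}{99}

\bibitem{AW} J. P. Aguilera and P. D. Welch, {\em Determinacy on the edge of
second-order arithmetic}, preprint.

\bibitem{T} G. Barmpalias, S. Gao, J. He, T. Kihara, A. Nies, T. Slaman,
C.-M. Tran, D. Turetsky, P. Welch, L. Yu and H. Zhang, {\em Open problems in
mathematical logic}, arXiv:2608.26628, 2026.

\bibitem{Bar} J. Barwise, {\em Admissible Sets and Structures}, Springer,
1975.

\bibitem{BP} G. Boolos and H. Putnam, {\em Degrees of unsolvability of
constructible sets of integers}, J. Symbolic Logic 33 (1968), 497--513.

\bibitem{D} M. Davis, {\em Infinite games of perfect information}, in Advances
in Game Theory, Ann. of Math. Studies 52, Princeton, 1964, 85--101.

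\bibitem{Fr} H. Friedman, {\em Higher set theory and mathematical practice},
Ann. Math. Logic 2 (1971), 325--357.

\bibitem{SF} S.-D. Friedman, {\em Parameter-free uniformisation}, Proc. Amer.
Math. Soc. 136 (2008).

\bibitem{Ha} S. Hachtman, {\em Determinacy and monotone inductive
definitions}, Israel J. Math. 230 (2019), 71--96.

\bibitem{HW} J. D. Hamkins and P. D. Welch, {\em $P^f\neq NP^f$ for almost all
$f$}, Math. Logic Quart. 49 (2003), 536--540.

\bibitem{MS} A. Montalb\'an and R. A. Shore, {\em The limits of determinacy in
second-order arithmetic}, Proc. London Math. Soc. 104 (2012), 223--252.

\bibitem{Sa} G. E. Sacks, {\em Higher Recursion Theory}, Springer, 1990.

\bibitem{Si} S. G. Simpson, {\em Subsystems of Second Order Arithmetic}, 2nd
ed., Cambridge University Press, 2009.

\bibitem{St} J. R. Steel, {\em Descending sequences of degrees}, J. Symbolic
Logic 40 (1975), 59--61.

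\bibitem{W1} P. D. Welch, {\em Weak systems of determinacy and arithmetical
quasi-inductive definitions}, J. Symbolic Logic 76 (2011), 418--436.

\bibitem{W2} P. D. Welch, {\em $G_{\delta\sigma}$-games}, Isaac Newton
Institute preprint, 2012.

\end{thebibliography}

\end{document}
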